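\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Polynomial corners in every dimension]{A quasipolynomial gap for polynomial corners in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every measurable set $A\subset[0,1]^d$ of measure $\alpha>0$ contains points $x,\ x+te_1,\ x+t^2e_2,\ \ldots,\ x+t^de_d$ with $t\geq\exp(-C_d\log^2(2/\alpha))$. In fact, all but $O_d(\log^2(2/\alpha))$ dyadic ranges of $t$ carry at least half as many such configurations as they would in a random set.
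\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, let $e_1,\ldots,e_d$ be the standard basis of $\R^d$, and let $P_1,\ldots,P_d$ be real polynomials of degrees $1\leq k_1<\cdots<k_d$. We look for \emph{polynomial corners}
\begin{equation}\label{corner}
x,\quad x+P_1(t)e_1,\quad\ldots,\quad x+P_d(t)e_d
\end{equation}
in a measurable set $A\subset\R^d$. The model case is $P_i(t)=t^i$, with $A\subset[0,1]^d$ of measure $\alpha>0$. By continuity of translations in $L^1$, such a set contains corners with all sufficiently small $t$. The problem is to find one whose \emph{gap} $t$ is bounded below in terms of $\alpha$ and $d$ alone. That some bound exists follows from the theorem of Bergelson and Leibman \cite{BL}.

The quantitative question goes back to Bourgain \cite{B}, who treated the pattern $x,x+t,x+t^k$ on the line (see \cite{DGR} for other polynomials and \cite{KMPW} for longer progressions). In the plane, Christ, Durcik and Roos \cite{CDR} found corners $x,\,x+te_1,\,x+t^2e_2$ with
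$$
t\geq\exp(-\exp(\alpha^{-C}));
$$
see also \cite{CG}. Their main tool is a smoothing inequality, which says that high frequencies contribute little to the number of corners. Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} proved such an inequality in all dimensions, and pointed out that the application in \cite{CDR} then extends to \eqref{corner}. For the integer version of the problem we refer to \cite{PPS}, \cite{GMZ} and \cite{HS}.

The usual way from a smoothing inequality to a gap is to choose a scale by pigeonholing in $L^2$. The errors must be smaller than the expected count $\alpha^{d+1}$, so one may have to discard $\alpha^{-O(1)}$ dyadic scales. The resulting gap is at best exponentially small in a power of $1/\alpha$.

\smallskip

We show that only $O(\log^2(2/\alpha))$ scales need to be discarded, in every dimension. Write $|\cdot|$ for Lebesgue measure. For $N\geq1$ put
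$$
Q_N=[0,N^{k_1})\times\cdots\times[0,N^{k_d}),
$$
and call $M$ a \emph{scale} if $M=2^{-j}N\geq1$ for an integer $j\geq0$. The corners at scale $M$ are counted by
$$
\Lambda_M(A)=\frac2M\int_{M/2}^{M}\bigl|\{x\in A:\ x+P_i(t)e_i\in A\text{ for }1\leq i\leq d\}\bigr|\,dt .
$$
Unless stated otherwise, the positive constants $c$, $C$ and all implied constants depend only on $P_1,\ldots,P_d$. We set
$$
K(\alpha,\e)=\e^{-2}\log\frac{2}{\alpha}\,\log\frac{2}{\e\alpha}.
$$

\begin{theorem}\label{th1}
Let $N\geq1$ and $0<\e\leq1/2$, and let $A\subset Q_N$ be measurable with $|A|=\alpha|Q_N|>0$. Then
$$
\Lambda_M(A)\geq(1-\e)\alpha^{d+1}|Q_N|
$$
for all but $O(K(\alpha,\e))$ scales $M$.
\end{theorem}

For monomials the problem is invariant under dilations, and we obtain a quasipolynomial gap in the unit cube.

\begin{cor}\label{cor}
Let $P_i(t)=a_it^{k_i}$ with $a_i\neq0$. Every measurable $A\subset[0,1]^d$ of measure $\alpha>0$ contains a corner \eqref{corner} with
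$$
t\geq\exp\bigl(-C\log^2(2/\alpha)\bigr).
$$
Moreover, the pairs $(x,t)\in[0,1]^{d+1}$ for which \eqref{corner} lies in $A$ form a set of measure at least $\exp(-C\log^2(2/\alpha))$.
\end{cor}

Let us see how far these bounds can be from the truth. The slab $[0,1]^{d-1}\times[0,\alpha]$ contains no corner with $|a_d|t^{k_d}>\alpha$. So for small $\alpha$ there can be $\gg\log(1/\alpha)$ exceptional scales, and no gap better than a power of $\alpha$ is possible. Thus, for fixed $\e$, the number of exceptions in Theorem \ref{th1} is at most of the order of the square of the optimal one. We do not know whether the square can be removed in all dimensions.

The same proof gives a recurrence theorem for commuting flows. The constant $\alpha^{d+1}$ in it is the one familiar from the qualitative theorem of Chu, Frantzikinakis and Host \cite{CFH} on commuting transformations.

\begin{theorem}\label{th2}
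Let $(T^x)_{x\in\R^d}$ be a measurable measure-preserving action on a probability space $(\Omega,\mu)$. Let $\mu(B)=\alpha>0$ and $0<\e\leq1/2$. Then
$$
\frac1{2^{j-1}}\int_{2^{j-1}}^{2^j}\mu\bigl(B\cap T^{-P_1(t)e_1}B\cap\cdots\cap T^{-P_d(t)e_d}B\bigr)\,dt\geq(1-\e)\alpha^{d+1}
$$
for all but $O(K(\alpha,\e))$ integers $j\geq0$.
\end{theorem}

Our argument does not give a quasipolynomial bound for corners \eqref{corner} in $\Z^d$ with integer $t$, where rational frequencies intervene. It does apply to fractional powers of at most linear growth. The qualitative theorem for distinct non-integer powers is due to Frantzikinakis \cite{Fr}.

\begin{theorem}\label{th3}
Let $0<\gamma_1<\cdots<\gamma_d\leq1$ be rational. Suppose that $A\subset\{1,\ldots,N\}^d$ contains no configuration
$$
x,\quad x+\lfloor n^{\gamma_1}\rfloor e_1,\quad\ldots,\quad x+\lfloor n^{\gamma_d}\rfloor e_d
$$
with $n$ a positive integer. Then
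$$
\#A\ll N^d\exp\bigl(-c\sqrt{\log N}\bigr),
$$
where the constants depend only on $\gamma_1,\ldots,\gamma_d$.
\end{theorem}

\bigskip

Section \ref{S2} reduces Theorem \ref{th1} and Corollary \ref{cor} to Lemmas \ref{smooth} and \ref{positive}. As in \cite{B} and \cite{PPS}, we compare fine and coarse averages of $1_A$, here in each coordinate direction. We choose the scale by means of entropy, a device known from the work of Fox \cite{Fo} and Tao \cite{T}. At the chosen scale the two averages differ in $L^1$ by a small constant times $|A|$. This is much larger than the count we are after, so it cannot be treated as an additive error. Section \ref{S3} proves Lemma \ref{smooth}, which replaces $1_A$ by its fine averages; it rests on the smoothing inequality of \cite{KMPWW}, the only deep result that we use. Section \ref{S4} proves Lemma \ref{positive}, the main new step. It shows that for a random point of $A$ each vertex of the corner can be handled separately, so that the large $L^1$ error costs only a factor close to $1$. Theorems \ref{th2} and \ref{th3} are deduced in Section \ref{S5}.

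\section{Proof of Theorem \ref{th1}}\label{S2}

With Theorem \ref{th2} in mind, we allow $A$ to depend on a parameter. Let $(\Omega,\mu)$ be a probability space and let $A\subset\Omega\times Q_N$ be measurable. From now on $|\cdot|$, integrals and norms refer to the product measure on $\Omega\times\R^d$, translations act on the second factor, and $\Lambda_M(A)$ is defined by the same formula as before. We assume that $|A|>0$ and write $f=1_A$.

For $1\leq i\leq d$ and an integer $n\geq0$, partition $\R$ into the intervals
$$
[r\ell,(r+1)\ell),\qquad r\in\Z,\qquad \ell=(2^{-n}N)^{k_i}.
$$
Let $E_{i,n}$ be the operator which averages a function over these intervals in the variable $x_i$, the other variables being fixed. For each $i$ the partitions become finer as $n$ grows, and the $i$th side of $Q_N$ is one of the intervals for $n=0$. Hence $E_{i,n}f$ takes values in $[0,1]$, vanishes outside $\Omega\times Q_N$, and has integral $|A|$.

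Let $\beta\in(0,1]$ be any number such that
\begin{equation}\label{beta}
\bigl|\{E_{i,0}f>0\}\bigr|\leq|A|/\beta\qquad(1\leq i\leq d).
\end{equation}
One can always take $\beta=|A|/|Q_N|$. So Theorem \ref{th1} is contained in the next statement, with $\Omega$ a single point.

\begin{prop}\label{main}
Assume \eqref{beta} and let $0<\e\leq1/2$. Then $\Lambda_M(A)\geq(1-\e)\beta^d|A|$ for all but $O(K(\beta,\e))$ scales $M$.
\end{prop}

Let $s\geq2$ be an integer, to be chosen later. Given $j\geq s$, we put
\begin{equation}\label{FG}
M=2^{-j}N,\qquad F_i=E_{i,j+s}f,\qquad G_i=E_{i,j-s}f.
\end{equation}
Thus $F_i$ is an average over \emph{fine} intervals, of length $2^{-sk_i}M^{k_i}$, and $G_i$ is an average over \emph{coarse} intervals, of length $2^{sk_i}M^{k_i}$.

\begin{lem}\label{entropy}
Let $\eta>0$. For all but at most $2ds\eta^{-2}\log(1/\beta)$ integers $j\geq s$ we have
\begin{equation}\label{close}
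\|F_i-G_i\|_1\leq\sqrt2\,\eta|A|\qquad(1\leq i\leq d).
\end{equation}
\end{lem}

\begin{proof}
With the convention $0\log0=0$, define
$$
H_i(n)=\frac1{|A|}\int E_{i,n}f\,\log E_{i,n}f .
$$
Clearly $H_i(n)\leq0$. By convexity of $u\log u$, the sequence $H_i(n)$ is non-decreasing, and \eqref{beta} gives $H_i(0)\geq\log\beta$. Each increment $H_i(n+1)-H_i(n)$ is part of at most $2s$ of the differences $H_i(j+s)-H_i(j-s)$. Therefore
$$
\sum_{j\geq s}\sum_{i=1}^d\bigl(H_i(j+s)-H_i(j-s)\bigr)\leq2ds\log(1/\beta).
$$
So, apart from the stated number of $j$, all $d$ differences are at most $\eta^2$.

Take such a $j$. Since $E_{i,j-s}F_i=G_i$, we have $\int F_i\log G_i=\int G_i\log G_i$, and hence
$$
\frac1{|A|}\int F_i\log\frac{F_i}{G_i}=H_i(j+s)-H_i(j-s)\leq\eta^2 .
$$
The left side is the relative entropy of the probability densities $F_i/|A|$ and $G_i/|A|$. Pinsker's inequality \cite[Lemma 11.6.1]{CT} states that $\|p-q\|_1^2\leq2\int p\log(p/q)$ for any probability densities $p,q$, and \eqref{close} follows.
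\end{proof}

For functions $h_1,\ldots,h_d$ we write
$$
S_M(h_1,\ldots,h_d)(x)=\frac2M\int_{M/2}^M\prod_{i=1}^dh_i(x+P_i(t)e_i)\,dt ,
$$
so that $\Lambda_M(A)=\int f\,S_M(f,\ldots,f)$. In the following two lemmas we use the notation \eqref{FG}, and we assume that $s$ exceeds a suitable constant and that
\begin{equation}\label{range}
j\geq s,\qquad M\geq2^s .
\end{equation}

\begin{lem}\label{smooth}
We have
$$
\bigl\|S_M(f,\ldots,f)-S_M(F_1,\ldots,F_d)\bigr\|_1\ll2^{-cs}|A| .
$$
\end{lem}

\begin{lem}\label{positive}
We have
$$
\int f\,S_M(F_1,\ldots,F_d)\geq\Bigl(1-C2^{-s}-\frac{d+1}{|A|}\sum_{i=1}^d\|F_i-G_i\|_1\Bigr)\beta^d|A| .
$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{main}]
Choose
$$
\eta=\frac{\e}{4d(d+1)},\qquad s=\Bigl\lceil C_1\log\frac2{\e\beta}\Bigr\rceil,
$$
where $C_1$ is a large constant. At most $2s$ scales violate \eqref{range}. By Lemma \ref{entropy}, the number of scales which violate \eqref{range} or \eqref{close} is at most
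$$
2s+2ds\eta^{-2}\log(1/\beta)\ll K(\beta,\e).
$$
For every other scale, Lemmas \ref{smooth} and \ref{positive} give
$$
\Lambda_M(A)\geq\bigl(1-C2^{-s}-\e/2\bigr)\beta^d|A|-C2^{-cs}|A| .
$$
If $C_1$ is large enough, then $C2^{-s}\leq\e/4$ and $C2^{-cs}\leq\e\beta^d/4$, which yields the required bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The change of variables $x_i\mapsto N^{k_i}x_i$, $t\mapsto Nt$ takes corners to corners and $[0,1)^d$ to $Q_N$. Apply Theorem \ref{th1} with $\e=1/2$ and $N$ large. We find an integer $j$ with $0\leq j\ll\log^2(2/\alpha)$ such that the pairs $(x,t)$ with $t\in[2^{-j-1},2^{-j}]$ for which \eqref{corner} lies in $A$ have measure at least $2^{-j-2}\alpha^{d+1}$. This proves both assertions.
\end{proof}

\section{Proof of Lemma \ref{smooth}}\label{S3}

We need the multilinear Weyl inequality of \cite{KMPWW}. We state it over $\R$, with all the Lebesgue exponents equal to $d$.

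\begin{lem}[Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}]\label{weyl}
There is $c_0\in(0,1)$, depending only on $P_1,\ldots,P_d$, with the following property. Let $M\geq1$, $0<\delta\leq1$ and $h_1,\ldots,h_d\in L^d(\R^d)\cap L^2(\R^d)$. Suppose that for some $i$ the Fourier transform of $h_i$ vanishes on $\{\xi:|\xi_i|\leq\delta^{-1}M^{-k_i}\}$. Then
$$
\int_{\R^d}\Bigl|\frac1M\int_0^M\prod_{l=1}^dh_l(x+P_l(t)e_l)\,dt\Bigr|\,dx\leq c_0^{-1}\bigl(\delta^{c_0}+M^{-c_0}\bigr)\prod_{l=1}^d\|h_l\|_d .
$$
\end{lem}

The average over $[M/2,M]$ is twice the average over $[0,M]$ minus the average over $[0,M/2]$. Hence, if $M\geq2$ and some $\widehat{h_i}$ vanishes for $|\xi_i|\leq\delta^{-1}(M/2)^{-k_i}$, then
\begin{equation}\label{high}
\|S_M(h_1,\ldots,h_d)\|_1\ll\bigl(\delta^{c_0}+M^{-c_0}\bigr)\prod_{l=1}^d\|h_l\|_d .
\end{equation}
Without any assumption on the Fourier transforms, H\"older's inequality gives
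\begin{equation}\label{holder}
\|S_M(h_1,\ldots,h_d)\|_1\leq\prod_{l=1}^d\|h_l\|_d .
\end{equation}

It is enough to prove Lemma \ref{smooth} when $\Omega$ is a point, since the general case follows by integrating over $\Omega$. Then $\|F_i\|_d\leq\|f\|_d=|A|^{1/d}$. The difference to be estimated is
\begin{equation}\label{tele}
\sum_{i=1}^dS_M(F_1,\ldots,F_{i-1},\,f-F_i,\,f,\ldots,f).
\end{equation}
Fix $i$ and set
$$
g=f-F_i,\qquad\ell=2^{-sk_i}M^{k_i},\qquad\delta=2^{-s/2},\qquad R=\delta^{-1}(M/2)^{-k_i}.
$$
Then $\|g\|_d\leq2|A|^{1/d}$, and
$$
R\ell=2^{s/2-k_i(s-1)}\leq2^{1-s/2}\leq1 .
$$
Let $\varphi$ be a fixed Schwartz function on $\R$ with $\widehat\varphi=1$ on $[-1,1]$, and let $\varphi_R(u)=R\varphi(Ru)$. Write $g=g_0+g_1$, where $g_0$ is the convolution of $g$ with $\varphi_R$ in the $i$th variable.

The Fourier transform of $g_1$ vanishes for $|\xi_i|\leq R$, and $\|g_1\|_d\ll|A|^{1/d}$. By \eqref{high} and \eqref{range}, the contribution of $g_1$ to the $i$th term of \eqref{tele} has $L^1$ norm $O(2^{-c_0s/2}|A|)$.

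To treat $g_0$, fix all variables except the $i$th. The integral of $g$ over each fine interval is zero. So, writing $v^*$ for the left endpoint of the fine interval containing $v$, we have
$$
g_0(u)=\int_\R g(v)\bigl(\varphi_R(u-v)-\varphi_R(u-v^*)\bigr)\,dv .
$$
Since $|v-v^*|\leq\ell\leq1/R$, the mean value theorem gives
$$
|\varphi_R(u-v)-\varphi_R(u-v^*)|\ll R\ell\cdot\frac{R}{(1+R|u-v|)^2}.
$$
By Young's inequality, $\|g_0\|_d\ll R\ell\|g\|_d\ll2^{-s/2}|A|^{1/d}$. In view of \eqref{holder}, the contribution of $g_0$ is $O(2^{-s/2}|A|)$. Summing over $i$, we obtain Lemma \ref{smooth} with $c=c_0/2$.

\section{Proof of Lemma \ref{positive}}\label{S4}

Choose $x$ uniformly from $A$ and, independently, $t$ uniformly from $[M/2,M]$, and let $\E$ denote the expectation. The function $f$ vanishes almost everywhere on $\{G_i=0\}$, so $G_i(x)>0$ almost surely. We may therefore define
$$
Y_i=\frac{F_i(x+P_i(t)e_i)}{G_i(x)}\geq0 .
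$$
With this notation,
\begin{equation}\label{prob}
\int f\,S_M(F_1,\ldots,F_d)=|A|\;\E\prod_{i=1}^dY_i\,G_i(x).
\end{equation}
We first show that each $Y_i$ is rarely much smaller than $1$. Write $a_+=\max(a,0)$.

\begin{lem}\label{line}
For $1\leq i\leq d$ we have
$$
\E(1-Y_i)_+\leq\frac{\|F_i-G_i\|_1}{|A|}+O(2^{-s}).
$$
\end{lem}

\begin{proof}
We drop the index $i$ from $F_i$, $G_i$, $P_i$ and $k_i$. Write a point of $\Omega\times\R^d$ as $(z,u)$, where $u$ is the $i$th coordinate and $z$ collects the other variables. For each $z$ and each coarse interval $I$, define $\psi_{z,I}\colon\R\to[0,1]$ by
$$
\psi_{z,I}(v)=\begin{cases}
\bigl(1-F(z,v)/G(z,v)\bigr)_+&\text{if }v\in I\text{ and }G(z,v)>0,\\
1&\text{otherwise.}
\end{cases}
$$
For $u\in I$ put
$$
V(z,u)=\frac2M\int_{M/2}^M\psi_{z,I}(u+P(t))\,dt\in[0,1].
$$
The function $G(z,\cdot)$ is constant on $I$, and $(1-Y_i)_+\leq1$ always. It follows that
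\begin{equation}\label{v0}
|A|\,\E(1-Y_i)_+\leq\int fV .
\end{equation}
We shall replace $f$ in this integral first by $F$ and then by $G$.

Since $M\geq2^s$ is large, on $[M/2,M]$ the derivative $P'$ is monotone, has constant sign, and satisfies $|P'|\gg M^{k-1}$. So the density $\rho$ of the random variable $P(t)$ is supported on an interval, is monotone there, and is $O(M^{-k})$. Its total variation on $\R$ is thus $O(M^{-k})$. If $u$ and $u'$ lie in the same fine interval, they also lie in the same coarse interval, and therefore
$$
|V(z,u)-V(z,u')|\leq\int_\R|\rho(v-u)-\rho(v-u')|\,dv\ll|u-u'|M^{-k}\leq2^{-s}.
$$
The functions $f(z,\cdot)$ and $F(z,\cdot)$ are non-negative and have equal integrals over each fine interval. Consequently
\begin{equation}\label{v1}
\int fV\leq\int FV+O(2^{-s}|A|)\leq\int GV+\int(F-G)_++O(2^{-s}|A|),
\end{equation}
where the second step uses $0\leq V\leq1$.

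Now fix $z$, a coarse interval $I$ and $t\in[M/2,M]$. The points $u\in I$ with $u+P(t)\notin I$ have measure at most $|P(t)|\ll M^k\leq2^{-s}|I|$. For all other $u\in I$,
$$
G(z,u)\,\psi_{z,I}(u+P(t))=(G-F)_+(z,u+P(t)).
$$
Hence
$$
\int_IG(z,u)\psi_{z,I}(u+P(t))\,du\leq\int_I(G-F)_+(z,v)\,dv+O(2^{-s})\int_IG(z,u)\,du .
$$
Averaging over $t$, summing over $I$ and integrating in $z$, we get
\begin{equation}\label{v2}
\int GV\leq\int(G-F)_++O(2^{-s}|A|).
\end{equation}
The lemma follows from \eqref{v0}, \eqref{v1} and \eqref{v2}.
\end{proof}

Nothing needs to be known about the joint distribution of the $Y_i$. Indeed, let
$$
W=\prod_{i=1}^d\min(1,Y_i).
$$
Then $0\leq W\leq1$ and $W\geq1-\sum_i(1-Y_i)_+$, so Lemma \ref{line} gives
\begin{equation}\label{EW}
1-\E W\leq\frac1{|A|}\sum_{i=1}^d\|F_i-G_i\|_1+O(2^{-s}).
\end{equation}

It remains to deal with the factors $G_i(x)$ in \eqref{prob}, which may be correlated with $W$. We use a weighted form of an inequality of Chu \cite{Ch}. Integrating over each coarse interval separately, and noting that $\{G_i>0\}\subset\{E_{i,0}f>0\}$, we see from \eqref{beta} that
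$$
\E\,\frac1{G_i(x)}=\frac1{|A|}\int_{\{G_i>0\}}\frac f{G_i}=\frac{|\{G_i>0\}|}{|A|}\leq\frac1\beta .
$$
Since $W\leq W^{1/(d+1)}$, H\"older's inequality with $d+1$ factors gives
\begin{align*}
(\E W)^{d+1}\leq\bigl(\E W^{1/(d+1)}\bigr)^{d+1}
&\leq\E\Bigl(W\prod_{i=1}^dG_i(x)\Bigr)\prod_{i=1}^d\E\,\frac1{G_i(x)}\\
&\leq\beta^{-d}\,\E\prod_{i=1}^dY_i\,G_i(x).
\end{align*}
By Bernoulli's inequality, $(\E W)^{d+1}\geq1-(d+1)(1-\E W)$. Together with \eqref{prob} and \eqref{EW}, this proves Lemma \ref{positive}, and with it Proposition \ref{main} and Theorem \ref{th1}.

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{S5}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $J$ be a positive integer, take $N=2^J$, and set
$$
A=\{(\omega,x)\in\Omega\times Q_N:\ T^x\omega\in B\}.
$$
Then $|A|=\alpha|Q_N|$, so \eqref{beta} holds with $\beta=\alpha$. Put
$$
B_t=B\cap T^{-P_1(t)e_1}B\cap\cdots\cap T^{-P_d(t)e_d}B .
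$$
If $(\omega,x)$ and all the points $(\omega,x+P_i(t)e_i)$ lie in $A$, then $T^x\omega\in B_t$. As $T^x$ preserves $\mu$, this shows that
$$
\Lambda_M(A)\leq|Q_N|\cdot\frac2M\int_{M/2}^M\mu(B_t)\,dt .
$$
The scales are the numbers $M=2^j$ with $0\leq j\leq J$. By Proposition \ref{main}, the inequality of the theorem fails for $O(K(\alpha,\e))$ of these $j$. This bound does not depend on $J$, and we let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\alpha=\#A/N^d$. We assume that $N$ is large and that $\alpha\geq\exp(-c\sqrt{\log N})$ with $c$ small, and we find a configuration in $A$.

Let $k$ be a common denominator of the $\gamma_i$, put $k_i=k\gamma_i$, and define
$$
P_i(t)=\begin{cases}t^{k_i}-1/2&\text{if }\gamma_i<1,\\ t^k&\text{if }\gamma_i=1.\end{cases}
$$
The set $A'=A+[0,1/8]^d$ has measure $8^{-d}\alpha N^d$ and lies in $[1,N+1]^d$. Put $L=N^{1/k}$ and tile $\R^d$ by a grid of translates of $Q_L$. The sides of $Q_L$ are $N^{\gamma_i}\leq N$, so the tiles meeting $[1,N+1]^d$ have total measure at most $(3N)^d$. Hence $A'$ has density at least $24^{-d}\alpha$ in some tile.

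Apply Theorem \ref{th1} with $\e=1/2$ to the part of $A'$ in this tile. The number of exceptional scales is $O(1+c^2\log N)$, while there are at least $\frac12\log_2L\gg\log N$ scales $M\geq\sqrt L$. So, if $c$ is small enough, there exist $y\in A'$ and $t\geq\sqrt L/2$ such that $y+P_i(t)e_i\in A'$ for every $i$.

Let $x\in A$ be the point with $y\in x+[0,1/8]^d$. The point $y+P_i(t)e_i$ differs from $y$ only in the $i$th coordinate. Thus there is an integer $m_i$ such that
$$
x+m_ie_i\in A,\qquad|m_i-P_i(t)|\leq1/8 .
$$
Let $n$ be an integer nearest to $t^k$; it is positive. If $\gamma_i=1$, then $m_i=n$. If $\gamma_i<1$, then $|n^{\gamma_i}-t^{k_i}|\leq1/8$ by the mean value theorem, because $t$ is large. In this case
$$
m_i+\tfrac14\leq n^{\gamma_i}\leq m_i+\tfrac34 .
$$
So $m_i=\lfloor n^{\gamma_i}\rfloor$ for all $i$, contrary to the hypothesis on $A$.
\end{proof}

\end{document}
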